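\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cov}{\sqsupseteq}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\jd}[3]{[\,#1 \Rightarrow #2 : #3\,]}

\title{Certifying Simple-Path $k$-Induction with History Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that $k$-induction with simple-path constraints has
polynomial-size certificates in the quantifier-free witness circuit format of
hardware model checking. A circuit and a successful induction depth $k$ are
translated into a circuit with history latches and an ordinary inductive
invariant, which can be validated by SAT checks alone. The translation uses
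$k^2+k+1$ copies of the circuit, and it carries extended resolution proofs
over with polynomial overhead. It is optimal within a factor of two among
black-box constructions, whose invariants are shown to need $k(k+1)/2$ copies.
We also show that neither universally quantified invariants nor induction over
paths without shortcuts can be certified in this format with polynomial
overhead, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{abstract}

\section{Introduction}

Hardware model checkers are now expected to justify their answers. A tool that
reports a circuit to be safe also produces a \emph{witness circuit}, which
extends the given circuit by further latches and comes with an invariant that
is inductive for the extension~\cite{YBH21,YFBH22}. An independent checker
validates the witness by a few calls to a SAT solver. Such certificates were
made mandatory in the bit-level track of the 2024 Hardware Model Checking
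Competition~\cite{FYPBH25}.

In this paper we ask whether this format can express, with polynomial overhead,
the proofs found by the complete form of $k$-induction~\cite{SSS00,ES03}. We
answer the question positively and determine the cost.

Bounded model checking~\cite{BCCZ99} verifies that a property holds in the
first $k$ frames of every run. The method of $k$-induction adds a second check:
whenever the property holds in $k$ consecutive frames, it holds in the next.
A loop among unreachable states can defeat this check for every $k$. It is
therefore restricted to paths whose states are pairwise distinct. These
\emph{simple-path constraints}, also called uniqueness constraints, make the
method complete for finite systems.

Without the constraints, a witness is obtained by keeping the last $k$ frames
in a shift register~\cite{YBH21,YFBH22}. With them this fails, because the
register may hold a repeated state, and the induction step then says nothing.
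The usual soundness argument appeals to a shortest counterexample. The
invariant behind it, that no violation is reachable within $k$ frames,
quantifies over future inputs. To our knowledge, the only earlier
polynomial-size certificates use an extension of the format by quantified
checks~\cite{FYBH26}.

Our solution rests on a fact about paths. If the induction step holds at depth
$k$, then \emph{any} simple path of length $k(k+1)/2$ along which the property
holds ends in a state from which no violation is reachable. A statement about
all futures can thus be replaced by a single record of the past. The witness
maintains such a record by erasing loops from the run.

Section~2 defines $k$-induction and witness circuits. Section~3 develops the
translation, shows that it preserves short proofs, and compares it with earlier
work. Section~4 gives two lower bounds, and Section~5 concludes. The proofs are
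collected in the appendix.

\section{Sequential circuits and $k$-induction}

A \emph{model} $M=(R,F,P)$ has states $s\in\{0,1\}^n$ and inputs
$x\in\{0,1\}^r$. It consists of Boolean circuits for an initial condition
$R(s)$, a next-state function $F(s,x)$ and a property $P(s,x)$. The condition
$R$ is given by \emph{stratified resets}: each latch is either uninitialised or
reset to a function of other latches, without cyclic dependencies. The size
$|M|$ counts gates, latches and inputs.

A \emph{path} of length $m\ge0$ is given by a state $v_0$ and inputs
$w_0,\dots,w_{m-1}$. Its further states are $v_{i+1}=F(v_i,w_i)$, and the pairs
$(v_i,w_i)$ are its \emph{frames}. We often list only the states. The path is
\emph{simple} if its states are pairwise distinct, and \emph{good} if
$P(v_i,w_i)$ holds for all $i<m$. A state $t$ is \emph{failing} if $P(t,x)$ is
false for some $x$. The model is \emph{safe} if no path from an initial state
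ends in a failing state.

A state $t$ is \emph{$j$-safe} if no path of length less than $j$ from $t$ ends
in a failing state. Every state is $0$-safe. If $t$ is $j$-safe, then each
state reached from $t$ in $a\le j$ steps is $(j-a)$-safe.

Our running example has the states $0,\dots,6$, of which only $0$ is initial.
Apart from self-loops, its transitions are
\[
1\to2\to3\to4\to5\to6,\qquad 6\to5,\qquad 5\to3 .
\]
The property is false in a single frame, which is a self-loop at state $3$.
This model is safe, since $0$ has no successor but itself.

\paragraph{Coverings.}
Distinctness is sometimes strengthened by comparing only the relevant
latches~\cite{ES03} or by using a simulation relation~\cite{MRS03}. We allow
this through the following notion.

\begin{definition}
A \emph{covering} for $M$ consists of circuits for a relation $s\cov t$, read
``$s$ covers $t$'', and for an input $\sigma(s,t,x)$, such that
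\begin{itemize}
\item[(C1)] $\cov$ is reflexive and transitive,
\item[(C2)] $s\cov t$ implies $F(s,\sigma(s,t,x))\cov F(t,x)$,
\item[(C3)] $s\cov t$ and $P(s,\sigma(s,t,x))$ imply $P(t,x)$.
\end{itemize}
\end{definition}

The main case is equality, with $\sigma(s,t,x)=x$. Fix a covering and a depth
$k\ge1$. A path is \emph{reduced} if there are no positions $i<j\le i+k$ with
$v_i\cov v_j$. For equality, a path of length at most $k$ is reduced exactly
when it is simple. The premises of $k$-induction are:
\begin{description}
\item[$\Base_k$:] every initial state is $k$-safe;
\item[$\Step_k$:] no good reduced path of length $k$ ends in a failing state.
\end{description}
Both become propositional formulas by unrolling $F$. In $\Step_k$, reducedness
is expressed by one copy of $\cov$ for each pair of positions. Variants that
impose fewer distinctness constraints imply $\Step_k$, so our translation
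applies to them too.

In the running example the cycle $3,4,5,3$ gives good paths of every length
that end in the failing state. Hence induction without constraints fails at
every depth. The longest simple paths ending in $3$ are $(1,2,3)$, $(4,5,3)$
and $(6,5,3)$, so $\Step_3$ holds for equality.

\paragraph{Witness circuits.}
We use the format of Yu et al.~\cite{YFBH22}.

\begin{definition}
A \emph{witness circuit} for $M$ adds to $M$ a vector $h$ of \emph{history
latches}. They have stratified resets $R_H(s,h)$, which may read $s$, and a
next-state function $G(s,h,x)$. The witness also has an \emph{invariant}
$Q(s,h,x)$. All are given by circuits, and the following must be valid:
\begin{itemize}
\item[(W1)] $R(s)\wedge R_H(s,h)\to Q(s,h,x)$,
\item[(W2)] $Q(s,h,x)\to Q(F(s,x),G(s,h,x),x')$,
\item[(W3)] $Q(s,h,x)\to P(s,x)$.
\end{itemize}
\end{definition}

The format also checks that the original latches keep their reset and
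next-state functions, which here holds syntactically. Every path of $M$ from an
initial state extends to a run of the witness, so a model with a witness
circuit is safe.

\section{From $k$-induction to witness circuits}

We first explain what a long path says about its last state. We then give the
circuit that maintains such a path, and finally consider the proofs of
(W1)--(W3). Throughout, let
\[
N=k+(k-1)+\dots+1=k(k+1)/2 .
\]

\subsection{Long reduced paths}

\begin{theorem}\label{th:path}
Suppose that $\Step_k$ holds.
\begin{itemize}
\item[(a)] Every successor of a $k$-safe state is $k$-safe.
\item[(b)] The last state of every good reduced path of length $N$ is $k$-safe.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:path}.
\end{proof}

Part (a) is the familiar soundness argument. Part (b) is the new ingredient,
and it makes no assumption on where the path starts. For equality, the idea is
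as follows. Suppose a state of the path is at distance $j<k$ from a failing
state. The preceding $k-j$ steps, followed by a shortest route to failure,
cannot form a simple path. So that route meets one of the preceding $k-j$
states, which is therefore closer to failure. Repeating this produces a
decreasing sequence of distances while moving back at most $N$ positions in
total. At distance $0$ no further decrease is possible, a contradiction.

In the running example $k=3$ and $N=6$. The good simple path $1,\dots,6$ has
length $N-1$, and its last state is not $3$-safe. Thus the bound is exact here.

\subsection{The witness circuit}

We define a circuit $W_k(M)$. Its history $h$ consists of a state $u$, a
counter $m$, and $2N-1$ input registers $w_0,\dots,w_{2N-2}$. Combinational
logic computes $v_0=u$ and $v_{i+1}=F(v_i,w_i)$. The \emph{stored path} is
$v_0,\dots,v_m$. Writing $w[i,j)$ for $w_i\cdots w_{j-1}$, we describe the
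history by the pair $(u,w[0,m))$. The remaining registers are ignored. Let
\[
c=\begin{cases}0&\text{if }m<N,\\ N&\text{if }m\ge N.\end{cases}
\]
The stored path up to position $c$ is the evidence that $v_c$ is $k$-safe. The
rest is a route from $v_c$ to the present, with loops erased.

\paragraph{Reset.} Set $u=s$ and $m=0$, and clear the input registers.

\paragraph{Update.} On input $x$, compute $y=\sigma(v_m,s,x)$ and $v=F(v_m,y)$.
Use the first of the following rules that applies.
\begin{itemize}
\item[(U1)] \emph{Erase a loop.} If $v_i\cov v$ for some $i$ with
$\max(c,m+1-k)\le i\le m$, take the least such $i$. The new history is
$(u,w[0,i))$.
\item[(U2)] \emph{Extend.} If $m+1<2N$, the new history is $(u,w[0,m)\,y)$.
\item[(U3)] \emph{Replace the evidence.} Otherwise the new history is
$(v_N,w[N,m)\,y)$.
\end{itemize}
For counter values $m\ge2N$ the update is arbitrary. Note that (U1) never
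erases below position $c$. The old evidence is given up only in (U3), when a
complete replacement is available.

\paragraph{Invariant.} Let $Q(s,h,x)=J(s,h)\wedge P(s,x)$, where $J$ is the
conjunction of the following conditions.
\begin{itemize}
\item[(J1)] $m<2N$, and the stored path is good.
\item[(J2)] $v_m\cov s$.
\item[(J3)] The path $v_c,\dots,v_m$ is reduced.
\item[(J4)] If $m<N$, then $R(v_0)$. If $m\ge N$, then $v_0,\dots,v_N$ is
reduced.
\end{itemize}

We can now state the main result.

\begin{theorem}\label{th:main}
If $\Base_k$ and $\Step_k$ hold, then $W_k(M)$ is a witness circuit for $M$.
It has $n+(2N-1)r+\lceil\log_2 2N\rceil$ history latches and at most $k^2+k+1$
copies of $F$ and $P$. Its size is
$O(k^2|M|+k^3|{\cov}|+|\sigma|)$, and it can be constructed in time polynomial
in this bound.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

For simple-path constraints the size is $O(k^2|M|+k^3n)$, which is $O(k)$ times
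that of the formula $\Step_k$. The construction then needs nothing from the
model checker except the number $k$.

\paragraph{Variants.}
Three extensions are immediate. We state them for equality.

First, the algorithm of~\cite{SSS00} also stops if $\Base_k$ holds and no
simple path of length $k$ starts in an initial state. In that case add the
conjunct $m<k$ to $J$. As $k\le N$, the stored path starts in an initial state,
so $v_m=s$ is not failing by $\Base_k$. Rule (U2) cannot reach $m=k$, because
it would produce a simple path of length $k$. The rest of the proof is
unchanged.

Second, a model may have a constraint $C(s,x)$ that is assumed in every frame.
Let $\hat F(s,x)$ be $F(s,x)$ if $C(s,x)$ holds and $s$ otherwise, and let
$\hat P=(C\to P)$. Frames violating $C$ are self-loops of
$\hat M=(R,\hat F,\hat P)$. They can be deleted from any path and do not occur
on simple paths. Hence the constrained premises for $M$ give $\Base_k$ and
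$\Step_k$ for $\hat M$. The two models agree wherever $C$ holds, so the history
and invariant of $W_k(\hat M)$ satisfy (W1)--(W3) for $M$ under the constraint.

Third, the correctness proof does not use finiteness of the state space. The
witness is built from the model's own terms, equality, if-then-else and a
bounded counter. It therefore also gives quantifier-free witnesses at the word
level.

\subsection{Preserving short proofs}

A small certificate is of little use if its checks have only long proofs. This
does not happen here. By an \emph{extended resolution proof} of a condition we
mean a refutation of the Tseitin encoding of its negation.

\begin{theorem}\label{th:er}
There is a polynomial-time algorithm which, given $M$, a covering, $k$ in
unary, and extended resolution proofs of \textup{(C1)--(C3)}, $\Base_k$ and
$\Step_k$, computes extended resolution proofs of \textup{(W1)--(W3)} for
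$W_k(M)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:er}.
\end{proof}

For equality, (C1)--(C3) have straightforward polynomial-size proofs, so only
the proofs of the two premises are needed. The same statement holds for DRAT,
which is polynomially equivalent to extended resolution~\cite{KRH18}.

\subsection{Relation to previous work}

Induction over simple paths is due to Sheeran, Singh and
St{\aa}lmarck~\cite{SSS00}. Our coverings are the direct simulations of de
Moura, Rue{\ss} and Sorea~\cite{MRS03}, restricted to preorders for which a
circuit supplies the matching input. Gurfinkel and Ivrii~\cite{GI17} carry out
$k$-induction within IC3, which gives no polynomial bound on the resulting
invariant.

Witness circuits for $k$-induction were introduced by Yu, Biere and
Heljanko~\cite{YBH21}, and Yu et al.~\cite{YFBH22} reduced their validation to
SAT checks. We take from them the idea of storing a path and asserting its
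consistency in the invariant. Their constructions use $k$ copies of the model
and do not cover simple-path constraints. Seufert and Scholl~\cite{SS26} point
out this omission and report that the constraints are often needed in
equivalence checking. A recent verifier that exports witness circuits for
$k$-induction exports none for proofs that use them~\cite{Kub26}.

The closest work is that of Froleyks et al.~\cite{FYBH26}. They extend the
format by checks with one quantifier alternation, and they give certificates
for $k$-induction with uniqueness constraints. As we understand it, these
certificates rely on the quantified checks.\footnote{We did not have the full
text of~\cite{FYBH26} at hand. None of our proofs depends on it.}
Theorems~\ref{th:main} and~\ref{th:er} need no extension of the format and
bound the propositional proofs as well. By Theorem~\ref{th:limit} below, they
are unlikely to follow from any general elimination of quantifiers.

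History variables are a classical device~\cite{AL91}, and so is the
chronological erasure of loops~\cite{Law80}. The quadratic bound in
Theorem~\ref{th:path} resembles Dirac's relation between longest paths and
longest cycles in $2$-connected graphs~\cite{Dir52}. The observation that
history variables correspond to existential quantifiers in an invariant, which
we use for Theorem~\ref{th:limit}, appears for instance in~\cite{MIGPB21}.

\section{Lower bounds}

\paragraph{The quadratic cost.}
The circuit $W_k(M)$, like the shift register of~\cite{YFBH22}, uses $F$ and
$P$ without looking inside them. We show that every such construction has
quadratic cost.

Fix $k$, $r$ and $n$ with $2^n>N$. Identify states with integers, and let $0$
be the only initial state. A \emph{model gate} maps $(s,x)$ to
$(F(s,x),P(s,x))$. A \emph{black-box witness} is a triple $(R_H,G,Q)$ of
circuits with model gates that is a witness circuit for every pair of functions
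$(F,P)$ satisfying $\Base_k$ and $\Step_k$ for equality. We place no bound on
the number of ordinary gates, or on the number of model gates in $R_H$ and $G$.

\begin{theorem}\label{th:lower}
Suppose a black-box witness has $\ell$ history latches and $q\le2^r-2$ model
gates in its invariant. Then
\[
2^{\ell}\binom{q}{N}\ge2^{rN}.
\]
In particular, $q\ge N$ and $\ell\ge N(r-\log_2q)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The invariant of $W_k(M)$ has $2N$ model gates, which is optimal within a
factor of two whenever $2^r>N$. For $n\le r$, its number of history latches is
optimal within a factor $2+o(1)$, even among invariants with $2^{o(r)}$ model
gates. Simple-path constraints thus raise the black-box cost of certification
from $O(k)$ to $\Theta(k^2)$ copies of the model.

\paragraph{Stronger induction principles.}
A shortest counterexample has more structure than simplicity. Let $T(s,t)$ say
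that $F(s,x)=t$ for some $x$. Call a path \emph{direct} if it is simple and
$T(v_i,v_j)$ is false whenever $j\ge i+2$. Every segment of a shortest
counterexample is direct, so it is sound to restrict the induction step to
direct paths. If $T$ has a small circuit, the premises are still SAT checks.
Nevertheless Theorem~\ref{th:main} is unlikely to extend to this rule, even
for $k=2$.

\begin{theorem}\label{th:limit}
There are safe models $M_1,M_2,\dots$, where $M_d$ and its relation $T$ have
circuits of size polynomial in $d$, with the following properties.
\begin{itemize}
\item[(a)] The set of $2$-safe states contains the initial states and is closed
under transitions.
\item[(b)] No direct path of length $2$ ends in a failing state.
\item[(c)] If the models $M_d$ have witness circuits of polynomial size, then
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{itemize}
\end{theorem}
\begin{proof}
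See Appendix~\ref{app:limit}.
\end{proof}

Part (c) concerns arbitrary witness circuits, and its conclusion would collapse
the polynomial hierarchy~\cite{Yap83}. By part (a), the models have the short
inductive invariant $\forall x\,\forall x'\,(P(s,x)\wedge P(F(s,x),x'))$.
Unless the hierarchy collapses, history latches therefore cannot replace
universal quantifiers in general, although they can for simple-path induction.

\section{Conclusions}

We have given a polynomial translation from $k$-induction with simple-path
constraints to witness circuits that are validated by SAT checks alone. The
translation preserves short proofs and extends to path compression by
coverings. Its quadratic number of model copies is necessary for black-box
constructions. Excluding shortcuts as well as repetitions gives a rule that has
no polynomial witnesses unless the polynomial hierarchy collapses.

A factor of two remains between our black-box bounds, and the lower bound does
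not apply to constructions that inspect the gates of the model. We have not
implemented the translation. Theorem~\ref{th:er} guarantees short proofs for
its checks, but how readily a SAT solver finds them unaided is a matter for
experiment.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{th:path}}\label{app:path}

Assume $\Step_k$. We must show that $k$-safety passes to successors and holds
at the end of every good reduced path of length $N$. The first lemma transfers
safety along the covering, and the second raises its level by one.

\begin{lemma}\label{le:cover}
If $s\cov t$ and $s$ is $j$-safe, then $t$ is $j$-safe.
\end{lemma}
\begin{proof}
Let $t=t_0,\dots,t_l$ be a path of length $l<j$ with inputs
$z_0,\dots,z_{l-1}$, and let $z_l$ be any input. Put $s_0=s$,
$y_a=\sigma(s_a,t_a,z_a)$ and $s_{a+1}=F(s_a,y_a)$. By (C2) and induction,
$s_a\cov t_a$ for all $a\le l$. As $s$ is $j$-safe, $P(s_l,y_l)$ holds. Now
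(C3) gives $P(t_l,z_l)$.
\end{proof}

\begin{lemma}\label{le:raise}
Let $0\le j\le k$. If all states of a good reduced path $u_0,\dots,u_{k-j}$ are
$j$-safe, then $u_{k-j}$ is $(j+1)$-safe.
\end{lemma}
\begin{proof}
Let $t_0,\dots,t_j$ be a path with $t_0=u_{k-j}$. Since $t_0$ is $j$-safe, it
suffices to show that $t_j$ is not failing. For the same reason none of
$t_0,\dots,t_{j-1}$ is failing. Hence
\[
u_0,\dots,u_{k-j},t_1,\dots,t_j
\]
is a good path of length $k$. If it is reduced, then $t_j$ is not failing by
$\Step_k$.

Otherwise some state of this path covers a later one. Because
$u_0,\dots,u_{k-j}$ is reduced, the later state is some $t_b$ with
$1\le b\le j$. The covering state is either some $u_i$, which is $j$-safe, or
some $t_a$ with $1\le a<b$, which is $(j-a)$-safe. In both cases it is
$(j-b+1)$-safe, and so is $t_b$ by Lemma~\ref{le:cover}. As $t_j$ is reached
from $t_b$ in $j-b$ steps, it is not failing.
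\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
(a) By Lemma~\ref{le:raise} with $j=k$, a $k$-safe state is $(k+1)$-safe. Its
successors are therefore $k$-safe.

(b) Let $v_0,\dots,v_N$ be good and reduced. Put $p_0=0$ and
$p_{j+1}=p_j+(k-j)$, so that $p_k=N$. We show by induction on $j\le k$ that
\[
v_p\text{ is $j$-safe whenever }p_j\le p\le N .
\]
This is trivial for $j=0$. Let $j<k$ and $p_{j+1}\le p\le N$. The segment
$v_{p-(k-j)},\dots,v_p$ is good and reduced, and it starts at a position at
least $p_j$. All its states are $j$-safe by the induction hypothesis, so $v_p$
is $(j+1)$-safe by Lemma~\ref{le:raise}. The case $j=k$ is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

Assume $\Base_k$ and $\Step_k$. We show that $J$ implies the property and that
the update preserves $J$. We then count the gates.

\begin{lemma}\label{le:safe}
If $J(s,h)$ holds, then $v_m$ and $s$ are $k$-safe. In particular, neither is
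failing.
\end{lemma}
\begin{proof}
If $m<N$, then $v_c=v_0$ is initial by (J4), and hence $k$-safe by $\Base_k$.
If $m\ge N$, then $v_0,\dots,v_N$ is good and reduced by (J1) and (J4), so
$v_c=v_N$ is $k$-safe by Theorem~\ref{th:path}(b). Applying
Theorem~\ref{th:path}(a) $m-c$ times shows that $v_m$ is $k$-safe. So is $s$,
by (J2) and Lemma~\ref{le:cover}.
\end{proof}

\begin{lemma}\label{le:preserve}
If $J(s,h)$ holds, then $J(F(s,x),G(s,h,x))$ holds for every $x$.
\end{lemma}
\begin{proof}
Let $s'=F(s,x)$, and let $y$ and $v$ be as in the update. By (J2) and (C2) we
have $v\cov s'$. By (J1) and Lemma~\ref{le:safe}, the extended path
$v_0,\dots,v_m,v$ is good. Each rule stores a segment of this path of length
less than $2N$, so (J1) is preserved.

Suppose that (U1) applies with index $i$. Then $v_i\cov v\cov s'$, which gives
(J2) by transitivity. Since $c\le i\le m$, we have $i<N$ exactly when $m<N$.
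Hence $c$ is unchanged, and (J3) and (J4) are inherited.

Suppose that (U1) does not apply. The new stored path ends in $v$, so (J2)
holds. Moreover, (J3) and the failure of the test in (U1) show that
\begin{equation}\label{eq:red}
v_c,\dots,v_m,v\quad\text{is reduced.}
\end{equation}
There are three cases.
\begin{itemize}
\item Rule (U2) applies and $m+1\ne N$. Then $c$ is unchanged, (J3) is
\eqref{eq:red}, and (J4) is inherited.
\item Rule (U2) applies and $m+1=N$. Then the old value of $c$ is $0$, so
\eqref{eq:red} gives (J4). The new (J3) concerns a single state and is trivial.
\item Rule (U3) applies. Then $m=2N-1$ and $c=N$. The new stored path is the
path in \eqref{eq:red}, which has length $N$. Again (J4) holds and (J3) is
trivial.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After a reset, $m=0$ and $v_0=s$ is initial. Thus $J$ holds, using reflexivity
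for (J2), and Lemma~\ref{le:safe} gives $P(s,x)$. This proves (W1). For (W2),
apply Lemma~\ref{le:preserve} and then Lemma~\ref{le:safe} to the new state and
history. Condition (W3) holds by the definition of $Q$.

The number of history latches can be read off the construction. The stored path
uses $2N-1$ copies of $F$ and $P$, one further copy computes $v$, and one is
the model itself. This makes $2N+1=k^2+k+1$. One copy of $\sigma$ and one extra
copy of $R$ are needed. There are at most $(2N-1)k$ copies of $\cov$ for (J3)
and (J4), $2N$ for (U1), and one for (J2). Decoding and updating the counter,
and enabling the individual tests, take $O(k^3)$ gates. The multiplexers for
$v_m$ and the new history take $O(N(n+r))$ gates. The sum is within the stated
bound, and the description is an explicit polynomial-time construction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:er}}\label{app:er}

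We must turn the two preceding proofs into propositional derivations of
polynomial size. Their only quantified notion is $j$-safety. We express it with
free variables and instantiate it by substitution, using the following known
result.

\begin{proposition}[\cite{CR79,KP89}]\label{pr:sf}
Extended resolution, extended Frege, and Frege with the substitution rule
simulate each other by polynomial-time translations. The substitution rule
infers from a derived formula any result of substituting formulas for its
variables.
\end{proposition}

We work in the last of these systems. A circuit is represented by the formula
saying that the definitions of its gate variables imply its output variable.
Substituting circuits for inputs then amounts to renaming variables and adding
definitions. An unused definition $e\leftrightarrow g$ is removed by
substituting $g$ for $e$. That two copies of a circuit agree on equal inputs is
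proved gate by gate; we call this \emph{congruence}. All these operations have
polynomial cost, so we may treat circuits as proof lines.

For a circuit $H$ and a state $t$ given by circuits, let $\jd{H}{t}{j}$ denote
the $j$ lines
\[
H\to P(t_l,z_l)\qquad(0\le l<j),
\]
where $t_0=t$ and $t_{a+1}=F(t_a,z_a)$, and the variables $z_a$ occur in
neither $H$ nor $t$. Thus $\Base_k$ is $\jd{R(s)}{s}{k}$.

\begin{lemma}\label{le:rules}
Let $j\le k+1$. Given the lines \textup{(C2)}, \textup{(C3)} and $\Step_k$,
each of the following inferences has a derivation that can be constructed in
time polynomial in $k$ and the sizes of the circuits involved.
\begin{itemize}
\item[(i)] From $\jd{H}{t}{j}$ infer $\jd{H}{t'}{j-a}$, where $t'$ results from
$t$ by $a\le j$ applications of $F$ with arbitrary circuits as inputs.
\item[(ii)] From $\jd{H}{s}{j}$ infer $\jd{H\wedge s\cov t}{t}{j}$.
\item[(iii)] Let $j\le k$, and let $u_0,\dots,u_{k-j}$ be an unrolling of $F$.
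From the line saying that $H$ implies that this path is good and reduced, and
from $\jd{H}{u_i}{j}$ for all $i$, infer $\jd{H}{u_{k-j}}{j+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), substitute the given inputs for $z_0,\dots,z_{a-1}$ and rename the
other variables. For (ii), substitute the circuits $y_a$ from the proof of
Lemma~\ref{le:cover} into the premise. Line $l$ of the conclusion then follows
from $l$ instances of (C2) and one of (C3).

In (iii), put $t_0=u_{k-j}$. The only new line is $H\to P(t_j,z_j)$. Instantiate
$\Step_k$ with the concatenated path from the proof of Lemma~\ref{le:raise}.
Together with the premises, this shows that $H$ implies $P(t_j,z_j)$ or one of
at most $N$ conditions $e\cov t_b$, where $b\ge1$ and $e$ is an earlier state of
that path. For each of these, (i) and (ii) give
$\jd{H\wedge e\cov t_b}{t_b}{j-b+1}$ with fresh input variables. Substituting
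$z_b,\dots,z_j$ for them in the last line, and using congruence, yields
$H\wedge e\cov t_b\to P(t_j,z_j)$. Combining the cases gives the new line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:er}]
Translate the given proofs by Proposition~\ref{pr:sf}. For each counter value
$\mu<2N$, let $H_\mu=J\wedge(m=\mu)$. If $\mu<N$, then $\jd{H_\mu}{v_0}{k}$
follows from (J4) and $\Base_k$. If $\mu\ge N$, the induction in the proof of
Theorem~\ref{th:path}(b) derives $\jd{H_\mu}{v_N}{k}$ by at most $kN$
applications of (iii). In either case, fewer than $N$ rounds of (iii) with
$j=k$, each followed by (i), give $\jd{H_\mu}{v_\mu}{k}$. Then (ii) and (J2)
give $\jd{H_\mu}{s}{k}$. Combining the values of $\mu$, we obtain
\begin{equation}\label{eq:lines}
J(s,h)\to P(v_m,z)\qquad\text{and}\qquad J(s,h)\to P(s,z),
\end{equation}
with $z$ free.

Next follow the proof of Lemma~\ref{le:preserve}. Split into $O(N^2)$ cases
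according to the value of $m$, the applicable rule, and the index in (U1). In
each case the selection signals are fixed. By congruence, every state of the
new stored path then equals a specified $v_i$ or $v$. Each active conjunct of
the new $J$ is of one of the following kinds:
\begin{itemize}
\item a true statement about the fixed counter value;
\item a conjunct of the old $J$, or a negated test from (U1);
\item the condition $P(v_m,y)$, which follows from \eqref{eq:lines};
\item the condition (J2), which follows from one instance of (C2) and at most
one of transitivity.
\end{itemize}
This derives $J(s,h)\to J(F(s,x),G(s,h,x))$. An instance of the second line of
\eqref{eq:lines} now gives (W2). Condition (W1) follows from the reset values,
reflexivity and \eqref{eq:lines}, and (W3) is immediate.

We have used polynomially many inferences. Each refers to earlier lines without
repeating their derivations. Every circuit involved consists of a bounded
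number of copies of $W_k(M)$ and polynomially many further gates. Hence the
whole derivation is constructed in polynomial time, and
Proposition~\ref{pr:sf} translates it back into extended resolution.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Fix a black-box witness with $\ell$ history latches and $q\le2^r-2$ model gates
in $Q$. We run it on a line of $N$ transitions, each enabled by one secret
input. We show that the invariant must inspect all of these transitions, and
then recover the secrets from the history.

For $a=(a_0,\dots,a_{N-1})\in(\{0,1\}^r)^N$, define the model $M_a$ by
\[
F(i,a_i)=i+1\quad(0\le i<N),\qquad F(s,x)=s\quad\text{otherwise},
\]
with $P$ always true. Both premises hold, since no state is failing. Start the
witness in state $0$ with some reset value of the history, and apply the inputs
$a_0,\dots,a_{N-1}$. It reaches state $N$ with some history $h_a$. By (W1) and
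(W2), $Q(N,h_a,0)$ is true. Let $D_a$ be the set of pairs to which model gates
are applied in this evaluation of $Q$. Then $|D_a|\le q$.

\begin{lemma}\label{le:query}
The set $D_a$ contains $(i,a_i)$ for every $i<N$.
\end{lemma}
\begin{proof}
Suppose that $(e,a_e)\notin D_a$. The set $\{e+1,\dots,N\}$ has between $1$ and
$N$ elements. We can therefore cut it, from left to right, into nonempty
intervals $B_0,\dots,B_g$ with $g<k$ and $|B_j|\le k-j$. Let $c_j=\max B_j$, so
that $c_g=N$, and put $a_N=0$. For each $j$ choose an input $x_j\ne a_{c_j}$
with $(c_j,x_j)\notin D_a$. This is possible because at most $q+1<2^r$ inputs
are excluded. Obtain $M'$ from $M_a$ by the changes
\[
F'(e,a_e)=e,\qquad F'(c_j,x_j)=c_{j-1}\quad(1\le j\le g),\qquad
P'(c_0,x_0)=\text{false}.
\]
The running example has this form, with $k=3$ and $e=0$.

Only the states $0,\dots,e$ are reachable in $M'$, and the only failing state
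is $c_0>e$. Hence $\Base_k$ holds. Consider a simple path ending in $c_0$. It
lies within $\{e+1,\dots,N\}$, since no transition enters this set. It cannot
use a transition $c_j\to c_j+1$, because the only transition leaving
$\{c_j+1,\dots,N\}$ returns to $c_j$. So if the path starts in $B_j$, it climbs
to $c_j$ and then visits $c_{j-1},\dots,c_0$. Its length is at most
$|B_j|-1+j\le k-1$. Hence $\Step_k$ holds, and the witness satisfies
(W1)--(W3) for $M'$.

The models $M'$ and $M_a$ agree on $D_a$, so $Q(N,h_a,0)$ is also true for
$M'$. From state $N$, the input $0$ leaves the state unchanged, and the inputs
$x_g,\dots,x_1$ then lead to $c_0$. By (W2), $Q(c_0,h,x_0)$ holds for the
resulting history $h$. This contradicts (W3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Order the gates of $Q$ topologically. For each $i<N$, mark the first model gate
that is applied to $(i,a_i)$ in the evaluation of $Q(N,h_a,0)$. By
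Lemma~\ref{le:query}, exactly $N$ gates are marked.

The history $h_a$ and the set of marked gates determine $a$. To see this,
evaluate $Q(N,h_a,0)$ gate by gate. When a marked gate is applied to $(s,x)$,
record $a_s=x$ and answer $(s+1,\text{true})$. When an unmarked model gate is
applied to $(s,x)$, answer $(s+1,\text{true})$ if $a_s=x$ has already been
recorded, and $(s,\text{true})$ otherwise. By induction along the order, every
answer is that of $M_a$. At the end all of $a$ has been recorded.

There are $2^{rN}$ choices of $a$, and at most $2^\ell\binom qN$ choices of a
history and a set of marked gates. This proves the inequality. It forces
$q\ge N$, and the bound on $\ell$ follows from $\binom qN\le q^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}\label{app:limit}

We construct a model that searches for a satisfying assignment and fails if it
is shown one that it has already passed. Any invariant that admits the end of
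the search then certifies unsatisfiability.

Identify assignments to $d$ variables with the integers below $2^d$. A state of
$M_d$ is a triple $(\varphi,c,f)$. Here $\varphi$ is a vector of $O(d^3)$ bits
selecting a set of clauses with at most three literals each, $c$ is a counter
of $d+1$ bits, and $f$ is one bit. Initially $c=0$ and $f=0$, and $\varphi$ is
uninitialised. The property is $f=0$. An input $(b,a)$ consists of a bit and an
assignment. The next state is
\[
\begin{array}{ll}
(\varphi,c+1,0)&\text{if $f=0$, $b=0$, $c<2^d$, and $c$ does not satisfy
$\varphi$,}\\[2pt]
(\varphi,a,1)&\text{if $f=0$, $b=1$, $a<c$, and $a$ satisfies
$\varphi$,}\\[2pt]
(\varphi,c,f)&\text{otherwise.}
\end{array}
\]
Every state has a self-loop: use the input $(1,c)$ if $c<2^d$, and $(0,0)$
otherwise. Transitions of the first two kinds can be recognised from their
endpoints. Hence both $M_d$ and $T$ have circuits of polynomial size.

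\begin{proof}[Proof of Theorem~\ref{th:limit}]
(a) The state $(\varphi,c,f)$ is $2$-safe exactly when $f=0$ and no assignment
$a<c$ satisfies $\varphi$. This condition holds initially. It disables
transitions of the second kind and is preserved by the others. In particular,
$M_d$ is safe and $\Base_2$ holds.

(b) States with $f=1$ have only self-loops. A simple path of length $2$ ending
in a failing state therefore has the form
\[
(\varphi,c,0),\quad(\varphi,c+1,0),\quad(\varphi,a,1),
\]
where $a\le c$ satisfies $\varphi$ and $c$ does not. Thus $a<c$, and there is a
transition from the first state to the third. The path is not direct.

(c) Let $Q$ be the invariant of a witness circuit for $M_d$. We claim that
\[
\varphi\text{ is unsatisfiable}\iff
\exists h\;Q\bigl((\varphi,2^d,0),\,h,\,(0,0)\bigr).
\]
If $\varphi$ is unsatisfiable, then $(\varphi,2^d,0)$ is reachable. By (W1) and
(W2), the history at the end of the corresponding run of the witness satisfies
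the right-hand side. Conversely, suppose that the right-hand side holds and
that $a$ satisfies $\varphi$. The input $(0,0)$ leaves $(\varphi,2^d,0)$
unchanged, and the input $(1,a)$ then leads to $(\varphi,a,1)$. By (W2) the
invariant holds there, contradicting (W3).

Witness circuits of polynomial size would thus give nondeterministic circuits
of polynomial size for the unsatisfiability of 3-CNF formulas. This problem is
coNP-complete, so $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ would follow.
\end{proof}

\end{document}
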